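\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Del}{\mathrm{Del}_\delta}
\newcommand{\ed}{d_{\mathrm{edit}}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Detect}{\textup{\texttt{Detect}}}
\newcommand{\Track}{\textup{\texttt{Track}}}
\newcommand{\Rec}{\textup{\texttt{Reconstruct}}}

\title{Approximate Trace Reconstruction from a Constant Number of Traces\\ for Every Source with Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

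\begin{document}
\maketitle

\begin{abstract}
A trace of a string $x\in\zo^n$ is obtained by deleting each bit independently with probability $\delta$. In approximate trace reconstruction one must find, from independent traces, a string within edit distance $\eps n$ of $x$. A number of traces independent of $n$ is known to suffice when $x$ is uniformly random.

We show that an arbitrarily small rate of randomness is enough. For every $\delta<1$, $\eps>0$ and $L$, constantly many traces suffice even if an adaptive adversary chooses all of $x$ except for one random bit in every $L$ positions. The same holds for smoothed strings, for Santha--Vazirani sources, and for every stationary ergodic source of positive entropy. The algorithm runs in polynomial time and is not told the source. More generally, under any distribution its expected error is at most $\eps n$ plus a constant times the expected length of the part of $x$ that is predictable from its past. We also give a form of this guarantee that holds for every individual string.
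\end{abstract}

\section{Introduction}

\subsection{Background and prior work}

The deletion channel $\Del$ removes each bit of its input independently with probability $\delta$ and outputs what remains. In \emph{trace reconstruction} \cite{Lev01,BKKM04} we see independent outputs, called traces, for one unknown input $x\in\zo^n$, and we want to learn $x$. Throughout, $\delta\in(0,1)$ is a constant and $p=1-\delta$.

\subsubsection{Exact trace reconstruction}

Burudgunte, Valiant and Wang \cite{BVW26} proved that quasipolynomially many traces determine any string. Their bound was improved to $\exp(O(\log^3 n\,(\log\log n)^6))$ in \cite{OAI26b}, and $n^{\Omega(\log\log n)}$ traces are necessary \cite{OAI26a}. Uniformly random strings need only $n^{o(1)}$ traces \cite{HPPZ20,Rub23}. For smoothed strings, in which each bit of a worst-case string is randomly perturbed, \cite{CDLSS21} gave a polynomial-time algorithm using $\mathrm{poly}(n)$ traces.

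\subsubsection{Approximate trace reconstruction}

\noindent{\bf Motivation.} Exact reconstruction needs a growing number of traces even for random strings, since otherwise some bits are missing from every trace. With a fixed number of traces the natural goal is small edit distance. The strings that one wants to read, such as genomes or stored data, are also far from uniform. So we ask which strings can be approximated from a number of traces that does not grow with $n$.

\medskip\noindent{\bf Prior work.} Davies, R\'acz, Rashtchian and Schiffer \cite{DRRS20} gave algorithms for classes of strings defined by conditions on their runs. For uniformly random strings, Chakraborty, Das and Krauthgamer \cite{CDK21} analyzed three traces. Chen, De, Lee, Servedio and Sinha \cite{CDLSS22} showed that the optimal error from $M=O(1/\delta)$ traces is $n(\delta M)^{\Theta(M)}$. Chase and Peres \cite{CP21} showed that $O_{\delta,\eps}(1)$ traces give error $\eps n$ at every deletion rate. The case of a single trace was studied in \cite{CDLSS23}.

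The algorithms of \cite{CDLSS22,CP21} align the traces with one another, and their analyses use the uniformity of $x$ for this step. The authors of \cite{CDLSS22} ask for guarantees for worst-case strings. We know of no published guarantee of error $\eps n$ from constantly many traces for smoothed strings, or for any general class of dependent sources.

\subsection{Our results}

We measure how far a random string is from being deterministic as follows.

\begin{definition}
Let $\bx$ be a random string in $\zo^n$ with any distribution. Cut it into consecutive blocks of length $L$, ignoring an incomplete last block. A block is \emph{predictable} if the value it takes has conditional probability greater than $1/2$ given all earlier bits. Let $\pred_L(\bx)$ be the total length of the predictable blocks.
\end{definition}

\begin{theorem}[Reconstruction from an arbitrary source]\label{thm:main}
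For every $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. For every $L\ge1$ and $\eps>0$ there are $T$, $n_0$ and a deterministic $\mathrm{poly}(n)$-time algorithm \Rec{} such that, for all $n\ge n_0$ and every random string $\bx$ in $\zo^n$, its output $\hat x$ on $T$ independent traces of $\bx$ satisfies
\[
\E\big[\ed(\bx,\hat x)\big]\le \eps n+C_\delta\,\E\big[\pred_L(\bx)\big].
\]
The algorithm depends only on $\delta,L,\eps$. Its input is $n$ and the traces.
\end{theorem}

The second term is zero as soon as each block carries one bit of surprise, however long the blocks are.

\begin{corollary}\label{cor:sources}
Fix $\delta\in(0,1)$ and $\eps>0$. In each of the following cases, a number of traces independent of $n$ gives expected edit distance at most $\eps n$ in polynomial time, for all large $n$.
\begin{enumerate}
\item[(a)] For a fixed $L$, every $L$-th bit is a fresh fair coin. An adversary chooses each other bit after seeing all earlier bits.
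\item[(b)] For a fixed $\alpha>0$, each bit takes each value with conditional probability at least $\alpha$ given the earlier bits. This is the model of Santha and Vazirani \cite{SV86}, and it includes smoothed strings.
\item[(c)] The string consists of the first $n$ symbols of a fixed stationary ergodic process of positive entropy.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} also has a form with no distribution on strings. A \emph{predictor} is a function $\Pi$ that maps the first $i$ blocks of a string to a guess for the next block. Let $\mathrm{hits}_\Pi(x)$ be the total length of the blocks of $x$ that it guesses exactly.

\begin{theorem}[Worst-case form]\label{thm:worst}
In the setting of Theorem~\ref{thm:main}, for each $n\ge n_0$ there is a single predictor $\Pi$ such that, for every $x\in\zo^n$,
\[
\E\big[\ed(x,\hat x)\big]\le \eps n+C_\delta\,\mathrm{hits}_\Pi(x).
\]
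\end{theorem}

Thus the algorithm can fail on a string only if a constant fraction of that string is determined by its past under one fixed rule.

\subsection{Discussion and future work}

We do not settle the fully worst-case problem, which asks whether the second term in these theorems can be dropped. Our results confine the difficulty to predictable strings.

Our constant $T$ is very large, and the running time is $n^{O(T)}$. For uniformly random strings and $O(1/\delta)$ traces, the bounds of \cite{CDLSS22} are far sharper. It would be interesting to find the true dependence of $T$ on $L$ and $\eps$, and to obtain near-linear running time.

\section{Our approach}

\subsection{Overview of the algorithm}

\Rec{} returns a string that approximately maximizes the likelihood of the traces. It is known that maximum likelihood is optimal for exact reconstruction up to a factor $O(n)$ in the number of traces \cite{CGLSZ23}, but we cannot afford that factor. We show instead that, for a typical $\bx$ and \emph{every} string $x'$ far from it, the two laws of a single trace have overlap $e^{-\Omega(n)}$. Constantly many traces then pay for a union bound over all $2^n$ candidates.

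The proof has three steps. The first two describe procedures that know $\bx$ and its distribution. They are used only in the analysis.

\subsection{The \Detect{} procedure}

\Detect{} decides whether a trace came from a given long segment of $\bx$. It accepts the segment's own trace with high probability. It almost never accepts a word that was fixed before the segment was drawn. Theorem~\ref{thm:detect} gives the precise statement.

For a uniform string one can compare local densities of ones, as in \cite{HPPZ20}. An adaptive adversary can defeat that test by using later bits to cancel the effect of earlier random ones. We therefore use a hierarchy of tests.

At the bottom we estimate whether short words of the segment occur near a given place in the source of the trace. If that place is known to within $N$ symbols, the noise exceeds the signal by a factor $N^{e}$ for some large constant $e$. We can add such estimates over about $N^2$ positions before the alignment drifts too far. We then \emph{square} this sum and add the squares over about $N$ candidate alignments.

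Squares are nonnegative, so the contribution of the correct alignment cannot be cancelled. The noise from different alignments, however, largely cancels. The new statistic tolerates an uncertainty of about $N^2$ and has exponent $e-1/4$. After constantly many rounds the signal dominates.

Products of statistics at repeatedly squared scales, and the splitting of one trace into independent traces, come from \cite{BVW26}. There the signal gets weaker at each round, whereas here the entropy of the source makes it stronger. Polynomial tests of a random environment play a related role for directed polymers \cite{Lac10}. For independent input bits, the fact that one trace carries information at a positive rate at every $\delta$ is known; see \cite{JP26,Sun26}.

\subsection{The \Track{} procedure}

\Track{} reads a trace from left to right and estimates the current position in $\bx$. It returns the furthest position that \Detect{} finds consistent with the recent trace. The true position is usually consistent. Later positions are not, because the bits there have not yet influenced the trace. The error is therefore usually bounded by a constant, no matter how long the trace is (Theorem~\ref{thm:track}).

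\subsection{From tracking to separation}

Suppose $x$ can be tracked, and the trace laws of $x$ and $x'$ have large overlap. Then there is a random trace that looks typical for both strings. The two strings must make nearly the same prediction for its next few symbols. By inverting the channel locally, we find that they also make nearly the same prediction for the next few \emph{source} bits. Tracking says that the prediction made by $x$ is a subword near a known position. So $x'$ follows $x$, and the edit distance is small (Theorem~\ref{thm:sep}). This step assumes nothing about $x'$ and no distribution on $x$.

\subsection{Organization}

Section~\ref{sec:prelim} contains preliminaries. Sections~\ref{sec:detect}, \ref{sec:track} and \ref{sec:sep} carry out the three steps. Section~\ref{sec:main} gives the algorithm and proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

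\noindent{\bf Notation.} We write $x_{(a,b]}$ for the subword $x_{a+1}\cdots x_b$. The edit distance $\ed$ counts insertions and deletions, and it is subadditive under concatenation. Logarithms are natural unless marked otherwise. We write $\|Z\|_q=(\E|Z|^q)^{1/q}$, and $\Ent$ denotes Shannon entropy.

\medskip\noindent{\bf Traces and positions.} When we follow a position along a trace, we extend $x$ by infinitely many zeros. The retained positions after position $t$ are $\tau^t_1<\tau^t_2<\cdots$, and $\tau^t_0=t$. Their increments are independent geometric variables of mean $1/p$. We write $Y^t_j=x_{\tau^t_j}$, and omit $t$ when it is $0$.

\subsection{Useful results}

Burkholder's inequality \cite{Bur73} implies that complex martingale differences $d_i$ satisfy, for $q\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_i d_i\Big\|_q\le C_q\Big(\sum_i\|d_i\|_q^2\Big)^{1/2}.
\end{equation}
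We use the chain rule for $\KL$ divergence, Pinsker's inequality, and the entropy inequality
\begin{equation}\label{eq:dv}
\E_Q f\le \KL(Q\|P)+\log\E_P e^{f}.
\end{equation}
The Bhattacharyya coefficient is $\BC(P,P')=\sum_y\sqrt{P(y)P'(y)}$. It does not decrease when one map is applied to both laws. The law $Q$ proportional to $\sqrt{PP'}$ satisfies $\KL(Q\|P)+\KL(Q\|P')=-2\log\BC(P,P')$.

\subsection{Estimating subword statistics}

The next lemma uses the generating-function method of \cite{DOS17,NP17}, applied to subwords as in \cite{CDLSS21}.

\begin{lemma}\label{lem:local}
There is $C=C(\delta)\ge2$ such that the following hold for all integers $m\ge\ell\ge1$.
\begin{enumerate}
\item[(a)] Let $u_1,\dots,u_r$ be nonempty words of total length $\ell$. Let $N(w)$ count the ways to choose disjoint occurrences of $u_1,\dots,u_r$, in this order, as subwords of $w$. There is a real function $f$ with $|f(y)|\le(|y|+1)^rC^m$ such that, for every finite word $w$,
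\[
|\E f(\Del(w))-N(w)|\le(|w|+1)^r2^{-m}.
\]
\item[(b)] Let $u\in\zo^\ell$. There is a real function $f$ of the first $\lceil Cm\rceil$ symbols of a trace, with $|f|\le C^m$, such that, for every infinite word $w$,
\[
|\E f(\Del(w))-\mathbf 1[w\text{ begins with }u]|\le2^{-m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the embeddings of $u_1\cdots u_r$, or of $u$, as a subsequence of $w$. For each one, let $g$ count the positions skipped between two letters of the same word. In case (b), also count the positions before the first letter, and put $r=0$. Let $F_w(z)$ be the sum of $z^g$ over all embeddings. The quantity we want is $F_w(0)$. For $|z|,|\zeta|<1$,
\[
|F_w(z)|\le(|w|+1)^r(1-|z|)^{-\ell},\qquad \E F_{\Del(w)}(\zeta)=p^\ell F_w(\delta+p\zeta),
\]
where the factor $(|w|+1)^r$ is $1$ in case (b). The identity holds because an embedding survives with probability $p^\ell$, and each counted position contributes $\delta+p\zeta$.

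Put $\rho=(1+\delta)/2$, $a=\delta/\rho$ and $\psi(\xi)=\rho(\xi+a)/(1+a\xi)$. This maps the unit disc onto $\{|z|<\rho\}$, with $\psi(0)=\delta$ and $\psi(-a)=0$. Write $F_w(\psi(\xi))=\sum_i f_i\xi^i$. Then $|f_i|\le(|w|+1)^r(1-\rho)^{-\ell}$ and $F_w(0)=\sum_if_i(-a)^i$. Keeping $O(m)$ terms makes the error at most $(|w|+1)^r2^{-m-1}$.

Choose $c\in(0,1)$ with $|\psi(\xi)-\delta|\le p/2$ on $|\xi|=c$, and express each retained $f_i$ as a Cauchy integral over this circle. In the integrals, replace $F_w(\psi(\xi))$ by its unbiased estimator $p^{-\ell}F_y((\psi(\xi)-\delta)/p)$, whose modulus is at most $(|y|+1)^r(2/p)^\ell$. The real part of the result proves (a).

For (b), also discard the embeddings that use a symbol of $y$ beyond the first $m'$. For $|\zeta|\le1/2$ this changes $F_y(\zeta)$ by at most $4^\ell(2/3)^{m'-\ell}$. The total change is at most $2^{-m-1}$ for some $m'=O(m)$.
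\end{proof}

\section{The \Detect{} procedure and its analysis}\label{sec:detect}

\begin{theorem}\label{thm:detect}
Fix $\delta$, $L$ and $\eta>0$. There are arbitrarily large multiples $G$ of $L$ for which the following holds for every random string $\bx$. Cut $\bx$ into segments of length $G$, and let $\beta_i$ be the expected fraction of predictable blocks in segment $i$. One can define when a word $y$ \emph{matches} segment $i$, in terms of $y$, $\bx_{(0,iG]}$ and the law of $\bx$, so that:
\begin{enumerate}
\item For every fixed $y$ and every value of $\bx_{(0,(i-1)G]}$, the conditional probability that $y$ matches segment $i$ is at most $G^{-10}$.
\item A trace of segment $i$ matches it with probability at least $1-8\beta_i-\eta$.
\end{enumerate}
\end{theorem}

\subsection{Virtual observations}

We will need unbiased estimates of high powers of subword counts, and Lemma~\ref{lem:local} gives only approximate ones. The next lemma makes them exact, for a slightly different observation model. It is essential that $C_0$ does not depend on $\kappa$.

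Define $\tilde p$ by $(1-\tilde p)^2=\delta$. Let $\mathcal W=\zo^k$. For a word $w$, let $r(w)\in\mathbb Z^{\mathcal W}$ list the number of occurrences in $w$ of each $k$-bit word.

\begin{lemma}\label{lem:virtual}
There is $C_0=C_0(\delta)\ge2$ such that, for every $\kappa$, every sufficiently large $k$ and every $1\le\sigma\le2^k$, there are:
\begin{itemize}
\item a randomized map from words to vectors $R\in\mathbb C^{\mathcal W}$ whose entries have modulus at most $\lambda=C_0^k$;
\item for each word $w$ with $|w|\le2\sigma$, a random vector $\tilde r$ that equals $r(w)$ with probability at least $1/2$ and otherwise lies in $[0,2^{-k}]^{\mathcal W}$.
\end{itemize}
When the map is applied to a trace of $w$ with retention probability $\tilde p$, we have $\E f(R)=\E f(\tilde r)$ for every polynomial $f$ of degree at most $\kappa$.
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the products of Legendre polynomials that are orthonormal for the uniform law on the cube $[0,2^{-k}]^{\mathcal W}$. On the cube, $|P_\alpha|\le2^{|\alpha|}$. For $|\alpha|\le\kappa$, the polynomial $P_\alpha$ has $O_\kappa(1)$ monomials, with coefficients $O_\kappa(2^{k|\alpha|})$.

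A monomial of degree $d$ in $r(w)$ counts $d$-tuples of occurrences. Classify these by their order and by the differences between consecutive starting points, capped at $k$. This writes the monomial as a sum of at most $d!(k+1)^d$ counts of the kind in Lemma~\ref{lem:local}(a). Each involves at most $d$ words, of total length at most $dk$.

Apply that lemma with retention probability $\tilde p$ and $m=6k|\alpha|$. For large $k$ and $1\le|\alpha|\le\kappa$, we obtain functions $U_\alpha$ of the trace such that
\[
\E U_\alpha=\tfrac12P_\alpha(r(w))+e_\alpha(w),\qquad |e_\alpha(w)|\le(2^{-k}/10)^{|\alpha|},\qquad |U_\alpha|\le C_1^{k|\alpha|}.
\]
Here $C_1$ depends only on $\delta$, since factors depending on $\kappa$ are absorbed by taking $k$ large. We set $U_\alpha=0$ on traces longer than $2\sigma$, and $U_0=1$.

There are at most $2^{kd}$ multi-indices of degree $d$. Hence
\[
1+2\sum_{1\le|\alpha|\le\kappa}e_\alpha(w)P_\alpha\ \ge\ 1-2\sum_{d\ge1}5^{-d}\ >\ 0
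\]
on the cube, and the left side is a probability density there. Let $\tilde r$ be $r(w)$ with probability $1/2$, and otherwise a draw from this density. Then $\E P_\alpha(\tilde r)=\E U_\alpha$ for all $|\alpha|\le\kappa$.

A monomial $z^\alpha$ is a combination of at most $2^{|\alpha|}$ polynomials $P_\beta$ with $\beta\le\alpha$, and the coefficients have modulus at most $1$. The same combination $\hat U_\alpha$ of the $U_\beta$ satisfies $\E\hat U_\alpha=\E\tilde r^\alpha$ and $|\hat U_\alpha|\le(2C_1^k)^{|\alpha|}$.

Put $C_0=12C_1$. Given the trace, draw $\zeta$ from the torus $\{|z|=1\}^{\mathcal W}$ with density
\[
1+2\,\mathrm{Re}\sum_{1\le|\alpha|\le\kappa}\hat U_\alpha\lambda^{-|\alpha|}\,\overline{\zeta^\alpha}.
\]
This is nonnegative, because the sum has modulus at most $\sum_{d\ge1}3^{-d}=1/2$. Set $R=\lambda\zeta$. By orthogonality, the conditional expectation of $R^\alpha$ is $\hat U_\alpha$.
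\end{proof}

\subsection{Parameters and cells}

Fix the integers
\[
e_0=\lceil 8L\log_2C_0\rceil,\qquad J=4e_0-1,\qquad \kappa=2^J.
\]
For a large integer $m$, put $k=8Lm$, $\sigma=k2^m$ and $\Lambda=(\log\sigma)^3$. Then $\lambda\le\sigma^{e_0}$ and $k=O(\log\sigma)$. In this section, asymptotic notation refers to $m\to\infty$ with $\delta$, $L$ and the order of any moment fixed. It is uniform in the law of $\bx$.

Starting from $\omega_0=1$, $b_0=4$ and $\gamma_0=\sigma/(2k)$, define for $0\le j\le J$
\[
W_j=\Big\lfloor\frac{\sigma b_j^2}{\Lambda\omega_j}\Big\rfloor,\quad B_j=\Big\lfloor\frac{W_j}{\Lambda}\Big\rfloor,\quad
\omega_{j+1}=W_j\omega_j,\quad b_{j+1}=B_jb_j,\quad \gamma_{j+1}=W_j^2\gamma_j^2 .
\]
Write $N_j=\sigma^{2^j}$. By induction, $W_j$ and $B_j$ are $N_j\sigma^{o(1)}$, while $\omega_j$ and $b_j$ are $N_j\sigma^{-1+o(1)}$. Also $b_j\le4\omega_j$.

The segment length $G$ will be a multiple of $\sigma\omega_{J+1}$ and at most a fixed power of $\sigma$. We work with one segment and condition on everything before it. Cut the segment into \emph{units} of length $\sigma$, numbered from $0$. The \emph{past} of a unit is the part of $\bx$ before it.

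\medskip\noindent{\bf Cells.} Given a trace of a word of length $G$, label each symbol independently with A only, B only, or both. Use the probabilities $\tilde p(1-\tilde p)/p$, $\tilde p(1-\tilde p)/p$ and $\tilde p^2/p$. In the source word, the A-positions and the B-positions are then independent random sets, each containing every position independently with probability $\tilde p$.

Call the A-positions \emph{ticks}. A position with $i$ ticks strictly before it belongs to \emph{cell} $\lfloor i/(\tilde p\sigma)\rfloor$. From the labelled trace we can tell the cell of every B-symbol. Given the ticks, we therefore see independent traces of the cells, with retention probability $\tilde p$.

Apply Lemma~\ref{lem:virtual} independently to these traces, treating absent cells as empty words. This gives $R=(R_c)_{c\in\mathbb Z}$. If all cells have length at most $2\sigma$, the lemma also gives independent vectors $\tilde r=(\tilde r_c)$. For a fixed source word and fixed ticks,
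\begin{equation}\label{eq:moments}
\E f(R)=\E f(\tilde r)\quad\text{for every polynomial $f$ of degree at most }2^J.
\end{equation}
Call $z=(z_c)$ \emph{admissible} if each $z_c$ has nonnegative entries with sum at most $2\sigma$. The vector $\tilde r$ is always admissible.

Let $\phi(u)$ be the cell containing the first position of unit $u$. The ticks are \emph{regular} if every cell has length at most $2\sigma$, every cell but the last has length at least $\sigma/2$, and
\begin{equation}\label{eq:drift}
|\phi(u')-\phi(u)-(u'-u)|\le b_j/2\quad\text{whenever }j\le J\text{ and }0\le u'-u\le\omega_{j+1}.
\end{equation}
If \eqref{eq:drift} fails, the number of ticks in an interval of length at most $\sigma\omega_{j+1}\le\sigma^2b_j^2/\Lambda$ differs from its mean by at least $\tilde p\sigma b_j/4$. By Hoeffding's inequality and a union bound, the ticks are regular except with probability $e^{-\Omega(\Lambda)}$. This is smaller than every fixed negative power of $\sigma$.

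\subsection{The test polynomials}

Cut each unit into words of length $k$. Such a word is \emph{light} if its conditional probability, given all earlier bits of $\bx$, is at most $\sigma^{-3}$. Let $\mathcal V_u\subseteq\mathcal W$ be the set of values of the light words in unit $u$.

We define polynomials in $z$ whose coefficients depend on $\bx$. In each one, $u$ is a unit and $c$ is a guess for $\phi(u)$:
\begin{align*}
\Psi^0_{u,c}&=\sum_{v\in\mathcal V_u}\sum_{|i|\le8}z_{c+i}(v), &
\Phi^j_{u,c}&=\Psi^j_{u,c}-\E\big[\Psi^j_{u,c}\mid\text{past of }u\big],\\
M^j_{u,c}&=\sum_{a=0}^{W_j-1}\Phi^j_{u+a\omega_j,\;c+a\omega_j}, &
\Psi^{j+1}_{u,c}&=\sum_{|s|\le B_j}\big(M^j_{u,\;c+sb_j}\big)^2 .
\end{align*}
The conditional expectation acts on the coefficients. We use only those $u$ for which all units involved lie in the segment.

The polynomial $\Phi^j_{u,c}$ has degree at most $2^j$, and its coefficients depend on $\bx$ only up to the end of unit $u+\omega_j-1$. By induction, it involves only variables $z_{c'}$ with $|c'-c|\le8\omega_j$. For each fixed $z$, the terms of $M^j_{u,c}(z)$ are martingale differences as $\bx$ is revealed. We write $\Gamma=W_J\gamma_J$.

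\subsection{Analysis for an independent trace}

In the next two lemmas, norms are conditional on an arbitrary value of the past of $u$.

\begin{lemma}\label{lem:signal}
For fixed $q\ge2$, every $j\le J$ and every fixed admissible $z$,
\[
\|\Phi^j_{u,c}(z)\|_q\le\sigma^{o(1)}\gamma_j\qquad\text{and}\qquad 0\le\E\big[\Psi^j_{u,c}(z)\mid\text{past of }u\big]=o(\gamma_j).
\]
\end{lemma}

\begin{proof}
We have $0\le\Psi^0_{u,c}(z)\le34\sigma=O(\gamma_0\log\sigma)$. A given word lies in $\mathcal V_u$ with conditional probability at most $\sigma\cdot\sigma^{-3}$. So the conditional mean of $\Psi^0_{u,c}(z)$ is at most $34/\sigma$.

Let $\theta_j(q)$ be the supremum of $\|\Phi^j_{u,c}(z)\|_q/\gamma_j$. By \eqref{eq:burk},
\[
\|\Psi^{j+1}_{u,c}(z)\|_q=O(B_jW_j)\,\theta_j(2q)^2\gamma_j^2=O\big(\theta_j(2q)^2/\Lambda\big)\,\gamma_{j+1}.
\]
Since $\theta_0(q)=O(\log\sigma)$ for all $q$, induction gives $\|\Psi^j_{u,c}(z)\|_q=o(\gamma_j)$ for $1\le j\le J$. Both claims follow.
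\end{proof}

\begin{lemma}\label{lem:noise}
Fix any word of length $G$ and any regular ticks. Compute $R$ from a trace of this word, independently of $\bx$. Put $e_j=e_0-j/4$. For fixed $q\ge2$ and every $j\le J$,
\[
\|\Phi^j_{u,c}(R)\|_q\le\sigma^{o(1)}N_j^{e_j}\gamma_j .
\]
Consequently $\|M^J_{u,c}(R)\|_q\le\sigma^{o(1)}N_J^{-1/4}\,\Gamma$.
\end{lemma}

\begin{proof}
For $j=0$ we have $|\Phi^0_{u,c}(R)|\le34\sigma\lambda\le\sigma^{e_0+o(1)}\gamma_0$. Now assume the bound for some $j<J$ and all $q$. Write $W=W_j$, $B=B_j$ and
\[
D_a(s)=\Phi^j_{u+a\omega_j,\;c+a\omega_j+sb_j}(R).
\]
Then $\|D_a(s)\|_{2q}\le V:=\sigma^{o(1)}N_j^{e_j}\gamma_j$. Let a bar denote the average over $R$ with $\bx$ fixed. By \eqref{eq:moments}, Lemma~\ref{lem:signal} and the inequalities of Minkowski and H\"older, there is $P=\sigma^{o(1)}\gamma_j$ with
\[
\big\|\overline{D_a(s)}\big\|_{2q}\le P,\qquad \big\|\overline{D_a(s)D_{a'}(s)}\big\|_q\le P^2 .
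\]
Partition the shifts $s$ into $\sigma^{o(1)}$ classes, so that shifts in one class differ by at least $40\omega_j/b_j$. Put $E_a(s)=\sum_{a'<a-16}D_{a'}(s)$. Then
\[
\Psi^{j+1}_{u,c}(R)=\sum_{|a-a'|\le16}\ \sum_sD_a(s)D_{a'}(s)\ +\ 2\sum_a\sum_sD_a(s)E_a(s).
\]

\emph{The first sum.} Fix $a,a'$. Within a class of shifts, the products involve disjoint sets of cells, so they are independent given $\bx$. Subtract their bars and apply \eqref{eq:burk}. The sum over $s$ has $L^q$ norm at most $\sigma^{o(1)}(\sqrt B\,V^2+BP^2)$. There are $O(W)$ pairs $a,a'$.

\emph{The second sum.} Reveal $R$ first and then $\bx$ from left to right. The terms $\sum_sD_a(s)E_a(s)$ are then martingale differences in $a$. For the same reason, $\|E_a(s)\|_{2q}=O(\sqrt W\,V)$.

Now fix $a$, and split $D_a(s)$ into $\overline{D_a(s)}$ and $D_a(s)-\overline{D_a(s)}$. The first part contributes $O(BP\sqrt W\,V)$ to the $L^q$ norm of the sum over $s$. For the second part, reveal $\bx$ first and then the $R_c$ from left to right. Every cell used by $D_a(s)$ lies to the right of the cells used by $E_a(s)$, and of those used by earlier terms in the same class. So each class is a martingale, and the contribution is at most $\sigma^{o(1)}\sqrt B\,V\cdot\sqrt W\,V$. Summing over $a$ by \eqref{eq:burk} gives one more factor $O(\sqrt W)$.

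Centering at most doubles an $L^q$ norm. We conclude that
\[
\|\Phi^{j+1}_{u,c}(R)\|_q\le\sigma^{o(1)}\,W\big(\sqrt B\,V^2+BPV+BP^2\big)
\le\sigma^{o(1)}\big(N_j^{2e_j-1/2}+N_j^{e_j}\big)\gamma_{j+1}.
\]
For $j<J$ we have $e_j\ge1/2$, so the first term dominates. It equals $N_{j+1}^{e_j-1/4}$, which completes the induction.

Finally, $e_J=1/4$. By \eqref{eq:burk}, $\|M^J_{u,c}(R)\|_q\le\sigma^{o(1)}\sqrt{W_J}\,N_J^{1/4}\gamma_J=\sigma^{o(1)}N_J^{-1/4}\Gamma$.
\end{proof}

\subsection{Analysis for the segment's own trace}

Let $f_j(u)\in[0,1]$ be the average of $|\mathcal V_{u'}|\,k/\sigma$ over the units $u\le u'<u+\omega_j$.

\begin{lemma}\label{lem:planted}
Fix a value of $\bx$ and regular ticks, and compute $R$ from a trace of the segment itself. If $j\le J$ and $|c-\phi(u)|\le b_j$, then
\[
\E\,\Phi^j_{u,c}(R)\ge\big(f_j(u)^{2^j}-o(1)\big)\gamma_j .
\]
Moreover, $\E\,M^J_{u,\phi(u)}(R)\ge\big(f_{J+1}(u)^{2^J}-o(1)\big)\Gamma$.
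\end{lemma}

\begin{proof}
By \eqref{eq:moments} we may replace $R$ by $\tilde r$, which is real and admissible. Lemma~\ref{lem:signal} holds for every admissible $z$. So the centering term at level $j$ is $o(\gamma_j)$, even though $\tilde r$ now depends on $\bx$.

For $j=0$, unit $u$ meets at most three cells, all within distance $8$ of $c$. All but two of the words in $\mathcal V_u$ therefore occur inside one of these cells. Each cell reports its true counts with probability at least $1/2$, and all entries of $\tilde r$ are nonnegative. Hence $\E\,\Psi^0_{u,c}(\tilde r)\ge(|\mathcal V_u|-2)/2$, as required.

Assume the claim at level $j$, and let $|c'-\phi(u)|\le b_j/2$. By \eqref{eq:drift}, the claim applies to every term of $M^j_{u,c'}$. By convexity of $f\mapsto f^{2^j}$,
\begin{equation}\label{eq:sum}
\E\,M^j_{u,c'}(\tilde r)\ge\big(f_{j+1}(u)^{2^j}-o(1)\big)W_j\gamma_j .
\end{equation}
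If $|c-\phi(u)|\le b_{j+1}$, then some $c'=c+sb_j$ with $|s|\le B_j$ satisfies $|c'-\phi(u)|\le b_j/2$. The other squares in $\Psi^{j+1}_{u,c}(\tilde r)$ are nonnegative, so
\[
\E\,\Psi^{j+1}_{u,c}(\tilde r)\ge\big(\E\,M^j_{u,c'}(\tilde r)\big)^2\ge\big(f_{j+1}(u)^{2^{j+1}}-o(1)\big)\gamma_{j+1}.
\]
This completes the induction. The last statement is \eqref{eq:sum} with $j=J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

Let $c_J=2^{-2^J}/2$. The definitions give a deterministic bound $|M^J_{u,c}(R)|\le\sigma^{O(1)}$. So Lemma~\ref{lem:planted} gives a constant $A=A(\delta,L)$ such that, under its hypotheses,
\begin{equation}\label{eq:chance}
f_{J+1}(u)\ge\tfrac12\quad\Longrightarrow\quad\Pr\big[\mathrm{Re}\,M^J_{u,\phi(u)}(R)\ge c_J\Gamma/2\big]\ge\sigma^{-A}.
\end{equation}
Let the segment consist of $Z=\lceil\sigma^{A+1}\rceil$ \emph{stretches}, each of $\omega_{J+1}$ units. Thus $G=Z\sigma\omega_{J+1}$, which is at most a fixed power of $\sigma$.

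On input $y$, \Detect{} labels $y$ and computes $R$. It accepts if $\mathrm{Re}\,M^J_{u,c}(R)\ge c_J\Gamma/2$ for some first unit $u$ of a stretch and some $0\le c\le G$.

\medskip\noindent{\bf Independent traces are rejected.} Let $y$ be a trace of any fixed word of length $G$, independent of $\bx$. For regular ticks, Lemma~\ref{lem:noise} and Markov's inequality bound the probability of acceptance at one pair $(u,c)$ by $\sigma^{-q/5}$. The construction does not depend on $q$, so we may take $q$ as large as we like. A union bound shows that, for large $m$,
\begin{equation}\label{eq:null}
\Pr[\Detect\text{ accepts}]\le G^{-12}.
\end{equation}

\medskip\noindent{\bf The segment's own trace is accepted.} Suppose at most half of the $8m$ blocks in a $k$-bit word are predictable. Then its conditional probability is at most $2^{-4m}\le\sigma^{-3}$, so it is light. The probability that a word is light and also repeats an earlier word of its unit is at most $\sigma^{-2}$.

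Now average over the history before the segment as well. The mean of $1-|\mathcal V_u|k/\sigma$ over the segment has expectation at most $2\beta_i+o(1)$. Except with probability $8\beta_i+o(1)$ this mean is at most $1/4$, and then at least half of the stretches have $f_{J+1}(u)\ge1/2$.

Choose at least $Z/80$ such stretches, with indices at least $40$ apart. For regular ticks, their statistics $M^J_{u,\phi(u)}$ use disjoint cells and so are independent. By \eqref{eq:chance}, they all fail with probability at most $e^{-\sigma/80}$. Thus for these values of $\bx$, \Detect{} accepts with probability $1-o(1)$.

\medskip\noindent{\bf Matching.} Say that $y$ \emph{passes} for a value of the segment if \Detect{} accepts $y$ with probability at least $1/2$ over its own randomness. Say that $y$ \emph{matches} the segment if:
\begin{itemize}
\item it passes for the actual segment; and
\item it passes with probability at most $G^{-10}$ for a fresh copy of the segment, drawn from its conditional law given the earlier bits.
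\end{itemize}
Property 1 is immediate. For the segment's own trace, the first condition fails with probability at most $8\beta_i+o(1)$. By \eqref{eq:null}, applied to the fresh copy, and by Markov's inequality, the second fails with probability at most $2G^{-2}$. Taking $m$ large proves property 2. \qed

\section{The \Track{} procedure and its analysis}\label{sec:track}

The following quantity depends only on the individual string $x$.

\begin{definition}
A \emph{tracker} is an integer-valued function $g(t,y)$ of a starting position and a word. The \emph{tracking error} of $x\in\zo^n$ with radius $S$ and horizon $H$ is
\[
\err_{S,H}(x)=\min_g\ \frac1{nH}\sum_{t=0}^{n-1}\sum_{j=0}^{H-1}\Pr\big[\,|g(t,Y^t_1\cdots Y^t_j)-\tau^t_j|>S\,\big].
\]
\end{definition}

\begin{theorem}\label{thm:track}
For all $\delta$, $L$ and $\eta>0$ there is $G$ such that, for all $H$, $n$ and every random string $\bx$ in $\zo^n$,
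\[
\E\,\err_{G,H}(\bx)=O\Big(\eta+\frac{\E\,\pred_L(\bx)}{n}+\frac{G+H}{n}\Big).
\]
The implied constant depends only on $\delta$.
\end{theorem}

\begin{proof}
Take a large $G$ from Theorem~\ref{thm:detect}. Segment $i$ occupies positions $((i-1)G,iG]$.

\Track{} is the following tracker. If $y$ is empty, it returns $t$. Otherwise let $i_0=\lceil t/G\rceil$. Call an index $i$ with $i_0\le i\le n/G$ \emph{plausible} if the following holds for every $1\le m\le i-i_0$. The word $y$ has a suffix $y_{i-m+1}\cdots y_i\,y_*$ in which each of the $m+1$ pieces has length at most $G$, and at least $m/2$ of the pieces $y_a$ match their segments $a$. \Track{} returns $G$ times the largest plausible index, or $0$ if there is none.

Fix $j$ with $1\le j<H$, and use one deletion pattern for all starting positions $t$. The expected number of $t$ with $\tau^t_j>n-G$ is $O(G+H)$, and we count these as failures. For the other $t$, put $i_-=\lfloor\tau^t_j/G\rfloor$ and $i_+=\lceil\tau^t_j/G\rceil$. It suffices to show that the largest plausible index usually lies in $[i_-,i_+]$.

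\emph{It is rarely too large.} Condition on the deletion pattern and on $\bx_{(0,i_+G]}$. This fixes $y$. If $i_++m$ is plausible, then for some choice of piece lengths, at least $m/2$ of the next $m$ segments are matched by fixed words. Apply property 1 of Theorem~\ref{thm:detect} one segment at a time. The probability that this happens for some $m\ge1$ is at most
\[
\sum_{m\ge1}(G+1)^{m+1}\,2^m\,G^{-5m}\le\sum_{m\ge1}(8/G^3)^m\le\eta .
\]

\emph{It is rarely too small.} The index $i_0$ is plausible, so assume $i_->i_0$. Say that a segment \emph{fails} if its own trace does not match it. Call $i$ \emph{spoiled} if, for some $m$, more than half of the segments $i-m+1,\dots,i$ fail. If $i_-$ is not spoiled, then the true decomposition of $y$ shows that it is plausible.

Working greedily from the right, we can cover the spoiled indices by disjoint intervals in each of which most segments fail. By property 2 of Theorem~\ref{thm:detect}, the expected number of spoiled indices is therefore at most
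\[
2\sum_i(8\beta_i+\eta)\le\frac{16\,\E\,\pred_L(\bx)+2\eta n}{G}.
\]

It remains to count the $t$ that lead to a spoiled index. Call $t$ \emph{sparse} if fewer than $G$ of the next $\lceil2G/p\rceil$ positions are retained. This has probability $e^{-\Omega(G)}\le\eta$. The values of $t$ with a given $i_-$ form an interval $[t_1,t_2]$, and $(t_1,t_2]$ contains fewer than $G$ retained positions. So all but $O(G)$ of these values are sparse. The expected number of $t$ for which $i_-$ is spoiled is thus $O(\eta n+\E\,\pred_L(\bx))$. Averaging over $j$ completes the proof.
\end{proof}

\section{From tracking to separation}\label{sec:sep}

In this section, implied constants depend only on $\delta$.

\begin{theorem}\label{thm:sep}
For all $\delta$, $S\ge1$ and $\eps\in(0,1)$ there are $H$, $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $x,x'\in\zo^n$ satisfy $\BC(\Del(x),\Del(x'))\ge e^{-cn}$, then
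\[
\ed(x,x')=O\big(\eps+\err_{S,H}(x)\big)\,n .
\]
\end{theorem}

\begin{proof}
Choose an integer $\ell\ge S/\eps+\eps^{-2}+2/p$ with $2^{1-\ell}\le\eps/2$, and put $s=\lfloor p\ell\rfloor$. Apply Lemma~\ref{lem:local}(b) with $m=2\ell$. For each $u\in\zo^\ell$ this gives a function $f_u$ of $w=\lceil2C\ell\rceil$ trace symbols. We will choose $H$ large in terms of these quantities, then $c$ small, and finally $n_0$ large. Let $N=\lfloor pn\rfloor$.

\medskip\noindent{\bf A common trace.} Let $P$ and $P'$ be the laws of the first $N+H+w+s$ trace symbols of $x$ and $x'$, each extended by zeros. Then $\BC(P,P')\ge e^{-cn}$. Draw $Y$ from the law proportional to $\sqrt{PP'}$. Given $Y$, draw the retained positions $\tau$ from their conditional law under $x$, and draw $\tau'$ likewise under $x'$. Then
\[
Y_j=x_{\tau_j}=x'_{\tau'_j}\quad\text{for all }j.
\]
The law of each of $\tau$ and $\tau'$ has divergence at most $2cn$ from the \emph{true law}, under which the increments are independent and geometric.

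Apply \eqref{eq:dv} to $\sqrt c\,|\tau_j-j/p|$. For small $c$, large $n$ and every $j\le N+s$, we get
\begin{equation}\label{eq:pos}
\E|\tau_j-j/p|=O(\sqrt c\,n),\quad\text{which we may assume is at most }\eps n.
\end{equation}
The same holds for $\tau'$.

Let $\Xi$ be any discrete random variable. For $v\le H+w+s$, let $K_j(v,\Xi)$ be the divergence from the true law of the next $v$ increments of $\tau$, conditional on $\Xi$ and $\tau_1,\dots,\tau_j$. Conditioning on $\Xi$ raises the expected total divergence by at most $\Ent(\Xi)$. So the chain rule gives
\begin{equation}\label{eq:chain}
\sum_{j<N}\E K_j(v,\Xi)\le v\,\big(2cn+\Ent(\Xi)\big).
\end{equation}
This too holds for $\tau'$, with the same $\Xi$.

\medskip\noindent{\bf Step 1: the tracker still works.} Choose $a$ uniformly from $\{0,\dots,H-1\}$, independently of everything else. Let $\Xi$ consist of $a$ and the values $\tau_j$ with $j<N$ and $j\equiv a\pmod H$. A nonnegative integer variable of mean $\mu$ has entropy at most $1+\log(1+\mu)$. Applying this to the differences of the listed values, and using concavity and \eqref{eq:pos}, we get
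\[
\Ent(\Xi)=O(n\log H/H).
\]

Let $g$ be an optimal tracker for $x$. For $j\ge a$, let $j_0\le j$ be the last index congruent to $a$ modulo $H$, and put $g_j=g(\tau_{j_0},Y_{j_0+1}\cdots Y_j)$. For $j<a$, put $g_j=0$. Then $g_j$ is measurable with respect to $\mathcal F_j$, the $\sigma$-field generated by $\Xi$ and $Y_1,\dots,Y_j$.

Let $e(t)$ be the failure probability of $g$ from start $t$ under the true law, averaged over the $H$ horizons. Use \eqref{eq:chain} with $v=H$ and no side variable, together with Pinsker's inequality. Since $j-j_0$ is uniform for $j\ge H$,
\[
\sum_{j<N}\Pr[|g_j-\tau_j|>S]\le H+\sum_{j_0<N}\E\,e(\tau_{j_0})+O\big(n\sqrt{cH}\big).
\]
The positions $\tau_{j_0}$ are distinct, and at most $(\tau_N-n)_+$ of them are $n$ or more. With \eqref{eq:pos}, and for $c$ small in terms of $H$, we obtain
\begin{equation}\label{eq:trackQ}
\sum_{j<N}\Pr[|g_j-\tau_j|>S]\le\big(\err_{S,H}(x)+O(\eps)\big)n .
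\end{equation}

\medskip\noindent{\bf Step 2: the two strings predict the same subwords.} Put $X_j=x_{(\tau_j,\tau_j+\ell]}$ and $X'_j=x'_{(\tau'_j,\tau'_j+\ell]}$. Let $\nu_j$ and $\nu'_j$ be their conditional laws given $\mathcal F_j$.

Condition first on $\Xi$ and $\tau_1,\dots,\tau_j$, which determine $\mathcal F_j$. Lemma~\ref{lem:local}(b) and Pinsker's inequality give, for each $u$,
\[
\E\,\Big|\,\E\big[f_u(Y_{j+1}\cdots Y_{j+w})\mid\mathcal F_j\big]-\nu_j(u)\Big|\le2^{-2\ell}+2C^{2\ell}\sqrt{\E K_j(w,\Xi)} .
\]
Conditioning on $\tau'$ instead gives the corresponding bound for $\nu'_j(u)$, with the \emph{same} conditional expectation on the left. Sum over $u$ and use \eqref{eq:chain}:
\[
\frac1N\sum_{j<N}\E\|\nu_j-\nu'_j\|_{\ell^1}\le2^{1-\ell}+O\Big(2^\ell C^{2\ell}\sqrt{w\,(c+\log H/H)}\Big)\le\eps ,
\]
for $H$ large and $c$ small.

Let $\mathcal S_j$ be the set of words $x_{(t,t+\ell]}$ with $t\ge0$ and $|t-g_j|\le S$. This set is $\mathcal F_j$-measurable, so
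\[
\Pr[X'_j\notin\mathcal S_j]\le\Pr[|g_j-\tau_j|>S]+\E\|\nu_j-\nu'_j\|_{\ell^1}.
\]
Suppose that $X'_j\in\mathcal S_j$ and $|g_j-\tau_j|\le S$. Then $X'_j$ is a subword of the extended $x$ starting within $2S$ of $X_j$, and so $\ed(X_j,X'_j)\le4S$. In every case the distance is at most $2\ell$. Since $S\le\eps\ell$, \eqref{eq:trackQ} yields
\begin{equation}\label{eq:windows}
\sum_{j<N}\E\,\ed(X_j,X'_j)=O\big(\eps+\err_{S,H}(x)\big)\,\ell n .
\end{equation}

\medskip\noindent{\bf Step 3: assembling an alignment.} We have
\[
\ed\big(x_{(\tau_j,\tau_{j+s}]},\,x'_{(\tau'_j,\tau'_{j+s}]}\big)\le\ed(X_j,X'_j)+|\tau_{j+s}-\tau_j-\ell|+|\tau'_{j+s}-\tau'_j-\ell| .
\]
Under the true law, $|\tau_{j+s}-\tau_j-\ell|/\sqrt\ell$ has a bounded exponential moment. Use \eqref{eq:dv}, and \eqref{eq:chain} with $v=s$ and no side variable. For small $c$, the last two terms have expectation $O(\sqrt\ell)=O(\eps\ell)$ on average over $j<N$.

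Choose a residue modulo $s$ uniformly at random, and concatenate these pieces over all $j<N$ in that residue class. By \eqref{eq:pos}, the two concatenations are within expected edit distance $O(\eps n)$ of $x$ and $x'$ respectively. By subadditivity and \eqref{eq:windows}, their expected distance from each other is $O(\eps+\err_{S,H}(x))\,\ell n/s$. Since $\ell/s=O(1)$ and $\ed(x,x')$ is not random, the theorem follows.
\end{proof}

\section{Main algorithm}\label{sec:main}

Given $\delta,L,\eps$, let $\eta$ be a small multiple of $\min(\eps,1)$, with the multiple depending on $\delta$. Take $G$ from Theorem~\ref{thm:track}. Take $H$ and $c$ from Theorem~\ref{thm:sep}, with $S=G$ and accuracy $\eta$. Put $T=\lceil2/c\rceil$, and choose $K$ so large that $(2K+2)^{\lceil n/K\rceil}\le e^{cn/2}$ for all large $n$.

For words $b,y$ of length at most $K$, let $q(b,y)$ be $\Pr[\Del(b)=y]$ rounded down to a power of two, or $0$ if this probability is $0$. These numbers form a fixed finite table. Cut a candidate $x'\in\zo^n$ into pieces $b_1,b_2,\dots$ of length $K$, the last possibly shorter. Its \emph{score} on a trace $y$ is
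\[
s_{x'}(y)=\max\Big\{\prod_iq(b_i,y_i)\ :\ y=y_1y_2\cdots,\ |y_i|\le K\Big\}.
\]
Write $P_{x'}(y)=\Pr[\Del(x')=y]$. This is a sum over at most $(K+1)^{\lceil n/K\rceil}$ such decompositions, so
\begin{equation}\label{eq:score}
e^{-cn/2}P_{x'}(y)\le s_{x'}(y)\le P_{x'}(y).
\end{equation}

\medskip\noindent{\bf Algorithm \Rec.} Given traces $y^{(1)},\dots,y^{(T)}$, output a string $\hat x\in\zo^n$ that maximizes $\prod_{t=1}^Ts_{\hat x}(y^{(t)})$.

\medskip
The maximizer is found by dynamic programming. A state records the number of pieces chosen and one pointer into each trace. A transition chooses the next piece and the advance of each pointer. There are $O(n^{T+1})$ states, each with constantly many transitions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the true string $x$. If the algorithm outputs $x'$, then \eqref{eq:score} gives
\[
\prod_tP_{x'}(y^{(t)})\ge e^{-cnT/2}\prod_tP_x(y^{(t)}).
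\]
Apply Markov's inequality to the square root of the likelihood ratio. This event has probability at most $e^{cnT/4}\,\BC(P_x,P_{x'})^T$. If $\BC(P_x,P_{x'})<e^{-cn}$, the bound is at most $e^{-3n/2}$.

Take a union bound over $x'$ and apply Theorem~\ref{thm:sep}. For \emph{every} $x$, with probability at least $1-e^{-n/2}$,
\[
\ed(x,\hat x)=O\big(\eta+\err_{G,H}(x)\big)\,n .
\]
Now average over $\bx$ and apply Theorem~\ref{thm:track}. For large $n$, the expected distance is $O(\eta n+\E\,\pred_L(\bx))$, with an implied constant depending only on $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sources}]
In case (a) no block of length $L$ is predictable. In case (b) the same holds with $L=\lceil1/\alpha\rceil$, because $(1-\alpha)^L\le1/2$.

In case (c), extend the process to all integer times, and let $q_L$ be the conditional probability of the realized block $\bx_{(0,L]}$ given the infinite past. By the ergodic theorem, $-L^{-1}\log q_L$ converges almost surely to the entropy rate, which is positive. So $\Pr[q_L\ge1/2]\to0$ as $L\to\infty$. By stationarity and martingale convergence,
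\[
\limsup_{n\to\infty}\ \E\,\pred_L(\bx)/n\le\Pr[q_L\ge1/2].
\]
Apply Theorem~\ref{thm:main} with a large $L$ and accuracy $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
We use a game-tree argument in the style of Littlestone \cite{Lit88}. Let $e(x)$ be the expected error of \Rec{} on $x$. We define a value $v(w)$ for each prefix $w$ made of whole blocks, working backwards.

If $w$ contains all $\lfloor n/L\rfloor$ blocks, let $v(w)$ be the maximum of $e(x)$ over its completions. Otherwise, let $v_1\ge v_2$ be the values of the two best one-block extensions of $w$. Let $\Pi(w)$ be the best block, and put
\[
v(w)=\max(v_1-C_\delta L,\ v_2).
\]
Let $v_0$ be the value of the empty prefix. By induction, $e(x)-C_\delta\,\mathrm{hits}_\Pi(x)\le v_0$ for every $x$.

Now build a random string $\bx$ block by block. If $v_2\ge v_1-C_\delta L$, choose one of the two best extensions uniformly. The new block is not predictable, and the value does not decrease. Otherwise choose the best extension. The new block is predictable, and the value increases by $C_\delta L$. Finish with a maximizing completion.

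Then $e(\bx)-C_\delta\,\pred_L(\bx)\ge v_0$ always. Taking expectations and applying Theorem~\ref{thm:main} gives $v_0\le\eps n$.
\end{proof}

\end{document}
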